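\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks]{hyperref}

\newcommand\on{\operatorname}
\renewcommand\O{\mathcal O}
\newcommand\ou{\mathfrak o}
\newcommand\F{\mathcal F}
\newcommand\E{\mathcal E}
\newcommand\G{\mathcal G}
\newcommand\J{\mathbf J}
\newcommand\JJ{\mathbb J}
\newcommand\dd{\mathbf d}
\newcommand\ii{\mathbf i}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\Autv{\mathcal{A}ut_{\rm vol}}
\newcommand\autv{\mathfrak{aut}_{\rm vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Incompressible flows on principal bundles:\\ the dual pair, its level sets\\ and the optimal number of Clebsch variables}
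\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gay-Balmaz, Tronci and Vizman attached a pair of momentum maps to incompressible flows on a principal $\O$-bundle over a closed $n$-manifold, with Clebsch variables in an exact symplectic $\O$-bundle of dimension $2k+2\dim\O$. We prove that it is a dual pair for all bundles and all Lie groups $\O$, and that the components of the level sets of the right leg are chromomorphism orbits. In the second part, we classify these orbits by homotopy data, at every momentum, whenever $k>n$. For a Yang-Mills phase space $T^*\bar P$ with $k>n$, it follows that every momentum has a Clebsch representation in every homotopy class of bundle maps if $2k\ge 3n-1$, and that this representation is unique up to chromomorphisms if $2k\ge 3n$. All three bounds are sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

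Clebsch variables express the momentum of an ideal fluid through canonical fields. \citet{MW83} recognized this representation as one of two momentum maps, the other of which describes point vortices and the particle solutions of the Vlasov equation. When the fluid carries a Yang-Mills charge, its configuration group is the group $\Autv(P_S)$ of volume preserving automorphisms of a principal $\O$-bundle $P_S\to S$. \citet[\S5.3]{GTV13} constructed the corresponding pair
\begin{equation}\label{pair}
\F(P/\O)^*\ \stackrel{\J_L}{\longleftarrow}\ \on{Emb}_\O(P_S,P)\ \stackrel{\J_R}{\longrightarrow}\ \autv(P_S)^*,
\end{equation}
where $P$ is a second principal bundle with an invariant exact symplectic form. Their theorem states that $\J_L$ and $\J_R$ are momentum maps for the actions of the Vlasov chromomorphism group and of $\Autv(P_S)$. It does not describe the level sets or the images of these maps.

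For the trivial group $\O$, the dual pair property and the transitivity of the actions were established in \cite{GV12,GV19}. For nontrivial $\O$, \citet{GV15} proved that the two actions are mutually completely orthogonal when the bundles are trivial and $P$ is a cotangent bundle. This is the strongest earlier result on \eqref{pair} that we know.

A dual pair gives a bijection of symplectic leaves when its legs are surjective and have connected fibers \cite{We83}. For \eqref{pair}, one therefore wants to know which fluid momenta admit Clebsch variables, and in how many inequivalent ways. These are questions about Hamiltonian isotopy classes of submanifolds on which the symplectic form has varying rank. Such classes are harder to describe than the isotropic ones, as noted recently in \cite[\S3]{KMV26}.

Without symmetry, the relevant tool is the $h$-principle of \citet[\S3.4.2]{Gr86} for immersions that induce a given closed two-form; see \cite{DI07} for a foliated version. It does not apply directly to \eqref{pair}. On $P$ it does not provide equivariant maps. On $P/\O$ there is only a Poisson structure, and the charge of the fluid may force the map to cross symplectic leaves of different dimensions.

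\subsection{Goal of the paper}
We prove the dual pair property of \eqref{pair} with no hypothesis beyond those needed to define it. We then determine the image of $\J_R$ and the components of all its level sets, in the optimal range of dimensions. For trivial $\O$, our first theorem is essentially contained in \cite{GV12,GV19}, and the second is a variant of Gromov's theorem for embeddings with a prescribed primitive. The contribution here is the case of arbitrary bundles, structure groups and charges, together with its consequences for Clebsch variables and coadjoint orbits.

\subsection{Summary of the main results}
Write $\dim S=n$ and $\dim P=2k+2\dim\O$. For $P=T^*\RR^k\times T^*\O$, the integer $k$ is the number of Clebsch pairs.

Section \ref{sec:dual} shows, in all dimensions, that the two actions are mutually completely orthogonal. The level sets of $\J_L$ are the orbits of $\Autv(P_S)$, and the connected components of the level sets of $\J_R$ are the orbits of the flows of invariant Hamiltonians (Theorem \ref{thm:dual}).

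Section \ref{sec:level} contains the main result, Theorem \ref{thm:main}. If $k>n$, the orbits in any level set of $\J_R$ correspond bijectively to the homotopy classes of solutions of a pointwise algebraic problem. This classifies the coadjoint orbits in the image of $\J_L$. If moreover $2k\ge3n$, the only remaining invariant is the homotopy class of a map with prescribed charge (Theorem \ref{thm:stable}).

Section \ref{sec:YM} treats Yang-Mills phase spaces. It gives a criterion for the surjectivity of $\J_R$, a correspondence between the coadjoint orbits of the two groups, and examples showing that the bounds are sharp for every $\O$. For an orientable three-dimensional fluid with a trivial bundle, four Clebsch pairs are necessary and sufficient to represent every momentum by an embedding. Five are necessary and sufficient for uniqueness in each homotopy class.

\section{The dual pair on arbitrary principal bundles}\label{sec:dual}

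\subsection{Geometric setting}
Let $\O$ be any Lie group, of dimension $d$ and with Lie algebra $\ou$. Let $\pi:P_S\to S$ and $\pi:P\to M$ be right principal $\O$-bundles. The manifold $S$ is closed, has dimension $n\ge1$ and carries a positive density $\mu_S$. The manifold $P$ has dimension $2k+2d$ and carries a symplectic form $\omega=-\dd\theta$ with $\theta$ invariant. We write $\F(M)$ for the smooth functions on $M$, and we identify functions and forms on a base with their pull-backs.

All maps and homotopies are smooth. All maps, tensors and subbundles on $P_S$ and $P$ are understood to be equivariant, so they can be regarded as objects over $S$ and $M$. An invariant vector field on $P$ whose projection has compact support is complete. Our convention for Hamiltonian vector fields is $\ii_{X_H}\omega=\dd H$.

The \emph{charge} of an invariant one-form $\alpha\in\Omega^1_\O(P_S)$ is the map $\lambda_\alpha:P_S\to\ou^*$ given by $\langle\lambda_\alpha,\xi\rangle=\alpha(\xi_{P_S})$. Let $\JJ:P\to\ou^*$ be the charge of $\theta$, so that $f^*\theta$ has charge $\JJ\circ f$. Invariance gives
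\begin{equation}\label{charge}
\ii_{\xi_P}\omega=\dd\langle\JJ,\xi\rangle,\qquad \ii_{\xi_{P_S}}\dd\alpha=-\dd\langle\lambda_\alpha,\xi\rangle .
\end{equation}
Thus $\JJ$ is a submersion, and $\ker T_y\JJ$ is the symplectic orthogonal of the vertical space at $y$. It has dimension $2k+d$ and consists of the vectors $X_H(y)$ with $H\in\F(M)$. Its projection to $TM$ has dimension at least $2k$.

Let $\E=\on{Emb}_\O(P_S,P)$ be the Fr\'echet manifold of equivariant maps $f$ that cover an embedding $\bar f:S\to M$. It carries the weak symplectic form $\bar\omega(u,v)=\int_S\omega(u,v)\mu_S$. The group $\Autv(P_S)$ of automorphisms whose base map preserves $\mu_S$ acts on the right. On the left we use the group $\G$ of time-one maps of time-dependent Hamiltonians $H_t\in\F(M)$ supported in a compact subset of $M$. The momentum maps are
\[
\J_L(f)=\bar f_*\mu_S,\qquad \J_R(f)=[f^*\theta]\in\autv(P_S)^*:=\Omega^1_\O(P_S)/\dd\F(S),
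\]
with the pairing $\langle[\alpha],U\rangle=\int_S\alpha(U)\mu_S$ and the quotient $C^\infty$ topology. If this pairing vanishes for all $U\in\autv(P_S)$, then $[\alpha]=0$. Indeed, vertical fields $U$ show that $\alpha$ is basic, and the Hodge decomposition then shows that it is exact on $S$.

\subsection{Deformations of equivariant embeddings}
Let $\varphi^b$ be the flow of $H\in\F(M)$, let $g$ be a map into $P$, and put $\Gamma(\cdot,b)=\varphi^b\circ g$. Cartan's formula gives
\begin{equation}\label{flow}
\Gamma^*\theta=g^*\theta+(H\circ g)\,\dd b+\dd G,\qquad G(\cdot,b)=\int_0^b\big(\theta(X_H)-H\big)\circ\varphi^s\circ g\;ds .
\end{equation}
The same computation shows that $\G$ preserves $\J_R$. The next lemma is the equivariant form of an argument from \cite{HV04,GV12}.

\begin{lemma}[Extension of Hamiltonians]\label{lem:ext}
Let $f\in\E$, $v\in T_f\E$ and $h\in\F(S)$ satisfy $f^*(\ii_v\omega)=\dd h$. Then there is a compactly supported $H\in\F(M)$ with $H\circ\bar f=h$ and $X_H\circ f=v$. It can be chosen to depend smoothly on parameters ranging over a compact set.
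\end{lemma}
\begin{proof}
The map $Tf$ sends vertical spaces onto vertical spaces, and $\dd h$ is basic. Hence the covector field $\ii_v\omega$ along $f$ vanishes on vertical vectors. It descends to a section $\zeta$ of $\bar f^*T^*M$ with $\zeta\circ T\bar f=\dd h$. On a tubular neighborhood of $\bar f(S)$, put $H(\exp_{\bar f(x)}w)=h(x)+\zeta(w)$ for normal vectors $w$, and cut off away from $\bar f(S)$. Then $\dd H=\zeta$ along $\bar f$.
\end{proof}

\begin{lemma}[Local correction of the momentum]\label{lem:moser}
For each $f_0\in\E$ there is a smooth map $\Sigma$, from a neighborhood of $(f_0,0)$ in $\E\times\Omega^1_\O(P_S)$ to $\E$, such that
\[
\Sigma(f,0)=f,\qquad \J_R(\Sigma(f,\beta))=\J_R(f)+[\beta].
\]
\end{lemma}
The proof, by the method of \citet{Mo65}, is in Appendix \ref{app:moser}.

\subsection{Group actions and level sets}

\begin{theorem}[Dual pair and transitivity]\label{thm:dual}
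In the above setting the following hold.
\begin{itemize}
\item[\rm(i)] At every $f\in\E$,
\[
\ker T_f\J_L=\{Tf\circ U\mid U\in\autv(P_S)\},\qquad \ker T_f\J_R=\{X_H\circ f\mid H\in\F(M)\},
\]
and each of these spaces is the $\bar\omega$-orthogonal of the other.
\item[\rm(ii)] The nonempty level sets of $\J_L$ are the orbits of $\Autv(P_S)$.
\item[\rm(iii)] The map $\J_R$ is open. The connected components of its level sets are the orbits of $\G$, and they are open in the level sets.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We have $T_f\J_R(v)=-[f^*(\ii_v\omega)]$, so Lemma \ref{lem:ext} gives the second kernel. Next, $v\in\ker T_f\J_L$ means that $\int_S\dd H(v)\mu_S=0$ for all $H\in\F(M)$. Functions $H$ vanishing on $\bar f(S)$ have arbitrary conormal derivative, so $T\pi\circ v$ is tangent to $\bar f(S)$. Hence $v=Tf\circ U$ for an equivariant vector field $U$. General functions $H$ then show that the projection of $U$ is divergence free. The converse is clear. Orthogonality follows from
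\[
\bar\omega(X_H\circ f,v)=\langle T_f\J_L(v),H\rangle,\qquad \bar\omega(Tf\circ U,v)=\langle T_f\J_R(v),U\rangle .
\]

(ii) If $\bar f_*\mu_S=\bar f'_*\mu_S$, then comparing supports gives $\bar f(S)=\bar f'(S)$. Both $f$ and $f'$ are bundle isomorphisms onto the restriction of $P$ to this submanifold. Thus $f^{-1}\circ f'$ is an automorphism, and its base map preserves $\mu_S$. The converse is clear.

(iii) Openness follows from the continuity of $\Sigma(f_0,\cdot)$. Let $f_t$ be a smooth path in a level set. Then $f_t^*(\ii_{\dot f_t}\omega)=\dd h_t$, and $h_t$ is smooth in $t$ once it is normalized at one point of each component of $S$. Lemma \ref{lem:ext} gives $\dot f_t=X_{H_t}\circ f_t$, so the path lies in one orbit.

Now let $f$ be close to $f_0$, with $\J_R(f)=\J_R(f_0)$. Let $g_t$ be the segment from $f_0$ to $f$ in a chart of $\E$, and put
\[
\beta_t=(1-t)f_0^*\theta+tf^*\theta-g_t^*\theta .
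\]
These forms are small and vanish for $t=0,1$. Therefore $\Sigma(g_t,\beta_t)$ is a smooth path from $f_0$ to $f$ in the level set. So the orbits are open in the level set. Being path connected, they are its components.
\end{proof}

\begin{remark}[The Vlasov chromomorphism group]
The group $V\mathcal Chrom(P)$ of \cite{GTV13} acts on $\E$ through the special Hamiltonian automorphisms. These include $\G$. They change $\theta$ by the differential of a function on $M$, so they preserve $\J_R$. By (iii), the smooth path component of the identity in $V\mathcal Chrom(P)$ has the same orbits in $\E$ as $\G$. The coadjoint action on $\F(M)^*$ is push-forward, so its coadjoint orbits in $\J_L(\E)$ are also the $\G$-orbits.
\end{remark}

\section{Classification of Clebsch variables}\label{sec:level}

Throughout this section we fix $\alpha\in\Omega^1_\O(P_S)$ and write $\lambda=\lambda_\alpha$.

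\subsection{Formal Clebsch maps}

\begin{definition}
An equivariant map $f:P_S\to P$ is \emph{admissible} if $\JJ\circ f=\lambda$. A \emph{formal Clebsch map} for $\alpha$ is a pair $(f,F)$, where $f$ is admissible and $F:TP_S\to f^*TP$ is a fiberwise injective equivariant bundle map such that
\[
F\circ\xi_{P_S}=\xi_P\circ f\quad(\xi\in\ou),\qquad F^*\omega=-\dd\alpha .
\]
\end{definition}
These conditions are pointwise and depend only on $[\alpha]$. No assumption is made on the rank of $\dd\alpha$ or on the coadjoint orbits met by $\lambda$. Every $f\in\J_R^{-1}([\alpha])$ gives a formal Clebsch map $(f,Tf)$, whose homotopy class is constant on the $\G$-orbit of $f$.

\begin{theorem}[Orbits in a level set]\label{thm:main}
Suppose that $k>n$. For every $\alpha$, the assignment $f\mapsto(f,Tf)$ induces a bijection from the set of $\G$-orbits in $\J_R^{-1}([\alpha])$ onto the set of homotopy classes of formal Clebsch maps for $\alpha$. In particular, $[\alpha]$ is a value of $\J_R$ if and only if it admits a formal Clebsch map.
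\end{theorem}

The proof works on one ball of $S$ at a time. We first make $F$ a true derivative, while keeping an isotropic subbundle in duality with its image. This subbundle provides a normal symplectic plane, in which we twist the map to correct $f^*\theta$. It also allows us to turn the whole deformation into a homotopy of formal Clebsch maps. We assume $k>n$ for the rest of the section.

\subsection{Jets and polarizations}
Since $\JJ$ is a submersion, so is the projection
\[
Z=\{(p,y)\in P_S\times P\mid\lambda(p)=\JJ(y)\}/\O\longrightarrow S .
\]
Its sections are the admissible maps. The sections of $J^1Z$, which we call \emph{jets}, are the pairs $(f,F)$ with $f$ admissible, $F\circ\xi_{P_S}=\xi_P\circ f$ and $T\JJ\circ F=T\lambda$. By \eqref{charge}, the last condition says that $F^*\omega+\dd\alpha$ is horizontal. Hence formal Clebsch maps are jets. Over a point of $Z$, the jets form an affine space modeled on $\on{Hom}(T_xS,\ker T_y\JJ)$.

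Let $I$ be an $\omega$-compatible complex structure on $f^*TP$. A jet is \emph{totally real} for $I$ if the complex linear extension of $F$ to $TP_S\otimes\CC$ is injective. A \emph{polarization} of a jet is an isotropic subbundle $L\subset f^*TP$ of rank $n+d$ such that $(v,l)\mapsto\omega(Fv,l)$ is a nondegenerate pairing of $TP_S$ with $L$.

We say that a subset of a manifold $Y$ has \emph{codimension at least $c$} if it is covered by countably many smooth images of manifolds of dimension at most $\dim Y-c$. By Sard's theorem, a generic section of a bundle over a base of dimension less than $c$ avoids such a subset of the total space.

\begin{lemma}[Linear algebra of jets]\label{lem:lin}
The following hold, and the constructions in {\rm(a)}--{\rm(c)} are pointwise and smooth in the data.
\begin{itemize}
\item[\rm(a)] A jet that is totally real for $I$ has a polarization $L(F,I)$.
\item[\rm(b)] A polarized jet $(f,F,L)$ determines a formal Clebsch map $(f,R(F,L))$. One has $R(F,L)=F$ wherever $F^*\omega=-\dd\alpha$.
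\item[\rm(c)] Let $V$ be an equivariant vector bundle and let $F_s:V\to f_s^*TP$ be a homotopy of injective bundle maps with $F_s^*\omega$ independent of $s$. Then $F_s=g_sF_0$ for symplectic isomorphisms $g_s:f_0^*TP\to f_s^*TP$. These are the identity for $s=0$ and at all points where the homotopy is constant.
\item[\rm(d)] The noninjective jets have codimension at least $2k-n+1$. For an injective jet, the compatible complex structures for which it is not totally real have codimension at least $2(k-n+1)$.
\end{itemize}
\end{lemma}
See Appendix \ref{app:lin} for the proof.

\subsection{Two local deformations}
Existence and uniqueness will be proved together, using families that depend on $t\in\RR^r$ with $r\in\{0,1\}$. The symbols $T$ and $\dd$ never involve $t$. A \emph{box} is a set $U=B\times D\subset S\times\RR^r$, where $B$ is an open coordinate ball and $D$ is a point or an open interval.

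We use the following theorem of convex integration; see \cite[\S2.4]{Gr86} and \cite[Theorem 18.4.1]{EM02}. Let $X\to U$ be a fiber bundle. A \emph{principal subspace} of $J^1X$ consists of the $1$-jets through a given point of $X$ that have a given restriction to a given tangent hyperplane of $U$. An open set $\mathcal R\subset J^1X$ is \emph{ample} if, for each principal subspace $A$, every path component of $\mathcal R\cap A$ has convex hull $A$. The theorem states that a section of an open ample $\mathcal R$ that is holonomic near a closed set is homotopic to a holonomic section, through sections of $\mathcal R$, by a homotopy that is constant near this set.

\begin{lemma}[Making the jet holonomic]\label{lem:convex}
Let $(f,F)$ be a family of jets over a box $U$, totally real for some $I$, with $F=Tf$ near a closed set $C\subset U$. Then there is a homotopy $(f^s,F^s,L^s)$ of polarized jets over $U$, constant near $C$, with $(f^0,F^0)=(f,F)$ and $F^1=Tf^1$.
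\end{lemma}
\begin{proof}
The section $f$ of the submersion $Z\times\RR^r\to S\times\RR^r$ has a fiberwise tubular neighborhood $X\cong U\times\RR^{2k+d}$ over $U$. Extend $I$ to the pull-back of $TP/\O$ to $X$. Let $\mathcal R\subset J^1X$ be the open set of $1$-jets whose restriction to the $S$-directions is totally real. The jet $F$, completed by the true $t$-derivative of $f$, is a section of $\mathcal R$ that is holonomic near $C$.

We check ampleness. Along a principal subspace, the restriction to the $S$-directions has the form $F'+\ell\otimes w$. Here $\ell$ is a fixed covector on $S$, and $w$ ranges over $\ker T\JJ$. If $\ell=0$, the subspace lies in $\mathcal R$ or misses it.

Otherwise, let $V_0\subset T_pP_S$ be the hyperplane annihilated by $\ell\circ T\pi$. If $F'|_{V_0}$ is not totally real, the subspace misses $\mathcal R$. If it is, the complex span $W_0$ of $F'(V_0)$ has complex codimension $k-n+1$ in $T_yP$. The condition defining $\mathcal R$ becomes $F'v+w\notin W_0$, for any fixed $v$ with $\ell(T\pi\,v)=1$. Since $W_0$ contains the vertical space, its complement $W_0^\omega$ lies in $\ker T\JJ$. Thus $\ker T\JJ$ maps onto $T_yP/W_0$, and the excluded vectors $w$ form an affine subspace of real codimension $2(k-n+1)\ge 2$. Its complement is connected and has full convex hull.

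The theorem now gives $(f^s,F^s)$, and we take $L^s=L(F^s,I)$.
\end{proof}

The maps obtained in this way are only immersions. To apply Lemma \ref{lem:ext} to an equivariant immersion $f$, we \emph{unfold} it. Let $\widetilde P$ be a small invariant neighborhood of the zero section in the normal bundle of $f$, for an invariant metric on $P$. The exponential map $\widetilde P\to P$ is an equivariant local diffeomorphism, and we pull $\theta$ back by it. In $\widetilde P$ the map $f$ is the zero section, so the formula in the proof of Lemma \ref{lem:ext} applies. Hamiltonian flows in $\widetilde P$, followed by the projection to $P$, deform $f$ through immersions and satisfy \eqref{flow}. The construction depends smoothly on $t$.

The next deformation is modeled on the twist of \citet{Na54} and its use for differential forms in \cite[\S3.4]{Gr86}. The point for us is that it carries the polarization along.

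\begin{lemma}[Twisting]\label{lem:twist}
Let $f$ be a family of admissible maps over a box $U=B\times D$, and let $L$ be a polarization of $Tf$. Let $c\in\F(U)$ have compact support and let $q\in\F(B)$. Then there is a homotopy of admissible maps $f^s$, with polarizations $L^s$ of $Tf^s$, which starts at $(f,L)$, is constant outside $\on{supp}c$, and satisfies
\[
(f^1)^*\theta=f^*\theta+c^2\,\dd q+\dd\psi
\]
for some $\psi\in\F(U)$ supported in $\on{supp}c$.
\end{lemma}
\begin{proof}
We omit $t$ from the notation. The bundle $Tf(TP_S)\oplus L$ is symplectic of rank $2(n+d)$. Its symplectic orthogonal has rank $2(k-n)\ge2$. Since $U$ is contractible, this orthogonal has sections $e_1,e_2$ with $\omega(e_1,e_2)=1$. After unfolding, Lemma \ref{lem:ext} gives invariant functions $H_i$ with $H_i\circ f=0$ and $X_{H_i}\circ f=e_i$. Let $\varphi_i$ be their flows.

We work over a relatively compact neighborhood of $\on{supp}c$, with $a,b$ small, and write $x=\pi(p)$. By two applications of \eqref{flow}, the map $(p,a,b)\mapsto\varphi_1^a\varphi_2^bf(p)$ pulls $\theta$ back to
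\[
f^*\theta+u\,\dd a+\dd G,\qquad u(x,b)=H_1\big(\varphi_2^bf(p)\big),
\]
where $G$ is invariant and vanishes for $a=b=0$. We have $u(x,0)=0$ and $\partial_bu(x,0)=\omega(e_1,e_2)=1$. So we may use $u$ as a coordinate in place of $b$. This gives an equivariant immersion $\Phi(p,a,u)$, defined for $a^2+u^2<\varepsilon^2$, with
\begin{equation}\label{Phi}
\Phi^*\theta=f^*\theta+u\,\dd a+\dd G,\qquad T\Phi(p,0,0)=(Tf,e_1,e_2).
\end{equation}
In particular, each $\Phi(\cdot,a,u)$ is admissible.

The form $\Phi^*\omega=f^*\omega+\dd a\wedge\dd u$ does not depend on $(a,u)$. Apply Lemma \ref{lem:lin}(c) along the rays of the $(a,u)$-disc. We get symplectic isomorphisms $g(x,a,u)$, with $g(x,0,0)=\on{id}$ and $T\Phi(p,a,u)=g\circ(Tf,e_1,e_2)$. The bundle $gL$ is isotropic, is orthogonal to $\partial_a\Phi$ and $\partial_u\Phi$, and is in duality with $\partial_p\Phi$. Hence it polarizes the derivative of $p\mapsto\Phi(p,z(x))$ for \emph{every} map $z$ into the disc, however large $\dd z$ may be.

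Choose $N$ so large that
\[
z=(a,u)=\sqrt{2/N}\;c\,(\sin Nq,\cos Nq)
\]
takes values in the disc. Put $f^s(p)=\Phi(p,sz(x))$ and $L^s=g(x,sz(x))L$. Along $z$ we have $u\,\dd a=c^2\dd q+\frac12\dd(au)$. So \eqref{Phi} gives the claim, with $\psi=G(x,z(x))+\frac12au$.
\end{proof}

\subsection{From formal to genuine Clebsch variables}
Double points will be removed with the following lemma, proved in Appendix \ref{app:emb}.

\begin{lemma}[General position]\label{lem:emb}
Let $f_t$, $t\in[0,1]^r$, be equivariant immersions with $[f_t^*\theta]=[\alpha]$. If $r=1$, assume that $f_0,f_1\in\E$. Then the family can be deformed through such families, with fixed endpoints if $r=1$, into a family in $\E$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Say that a family $(f,F)$ of formal Clebsch maps over $S\times\RR^r$ is \emph{solved near} a closed set $C$ if, for some $\phi\in\F(S\times\RR^r)$, one has $F=Tf$ and $f^*\theta=\alpha+\dd\phi$ near $C$. Put $C_0=\emptyset$ if $r=0$, and $C_0=S\times(\RR\setminus(0,1))$ if $r=1$. We claim that a family solved near $C_0$ is homotopic, by a homotopy constant near $C_0$, to a family solved everywhere.

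\emph{Choice of boxes.} By Lemma \ref{lem:lin}(d), at each point there is a compatible complex structure for which $F$ is totally real. This condition is open. So $S\times[0,1]^r$ is covered by finitely many compact sets $K_i$, each contained in a box $U_i$ over which $F$ is totally real for some $I_i$. The boxes keep this property after any homotopy of formal Clebsch maps. Indeed, $F^*\omega=-\dd\alpha$ is constant along such a homotopy, and we can conjugate $I_i$ by the isomorphisms of Lemma \ref{lem:lin}(c).

\emph{Inductive step.} Suppose that the family is solved near $C=C_0\cup K_1\cup\dots\cup K_{i-1}$, with primitive $\phi$. Write $U=U_i$, and choose a compactly supported function $\rho:U\to[0,1]$ equal to $1$ near $K_i$. Lemma \ref{lem:convex} gives a homotopy of polarized jets over $U$, constant near $C\cap U$, which ends at some $(f',Tf',L')$. Put
\[
\beta=\rho\,(\alpha+\dd\phi-f'^*\theta).
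\]
This form is basic because $f'$ is admissible, and it has compact support in $U\setminus C$. Write $\beta=\sum_jb_j\,\dd x^j$. Take a function $\chi$ with compact support in $U\setminus C$ that equals $1$ on $\on{supp}\beta$. Then
\[
\beta=\sum_j(\chi+b_j/4)^2\,\dd x^j+\sum_j(\chi-b_j/4)^2\,\dd(-x^j).
\]
Apply Lemma \ref{lem:twist} once for each of these $2n$ terms. This continues the homotopy of polarized jets, still constant near $C\cap U$, up to some $(f'',Tf'',L'')$ with
\[
f''^*\theta=f'^*\theta+\beta+\dd\psi ,
\]
where $\psi$ has compact support in $U\setminus C$. Near $K_i$ we therefore have $f''^*\theta=\alpha+\dd(\phi+\psi)$.

Now apply the map $R$ of Lemma \ref{lem:lin}(b) to the entire homotopy. The result is a homotopy of formal Clebsch maps over $U$. It starts at $(f,F)$, is constant near $C\cap U$, and ends at $(f'',Tf'')$ near $K_i$. Replacing the homotopy parameter $s$ by $s\rho(x,t)$ extends it to $S\times\RR^r$. The new family is solved near $C\cup K_i$, with primitive $\phi+\psi$. This proves the claim.

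\emph{Conclusion.} For $r=0$, the claim and Lemma \ref{lem:emb} show that every homotopy class of formal Clebsch maps contains some $(f,Tf)$ with $f\in\J_R^{-1}([\alpha])$. Next, let $f_0,f_1\in\J_R^{-1}([\alpha])$ have homotopic formal Clebsch maps. Make the homotopy constant near its ends and extend it constantly to $\RR$. It is then solved near $C_0$. The case $r=1$ of the claim and of Lemma \ref{lem:emb} gives a path from $f_0$ to $f_1$ in $\J_R^{-1}([\alpha])$. By Theorem \ref{thm:dual}(iii), they lie in the same orbit.
\end{proof}

The group $\Autv(P_S)$ acts on momenta by pull-back, and on formal Clebsch maps by $(f,F)\mapsto(f\circ\eta,F\circ T\eta)$. Theorem \ref{thm:dual}(ii) identifies $\J_L(\E)$ with $\E/\Autv(P_S)$, so we obtain the following.

\begin{corollary}[Coadjoint orbits]\label{cor:orbits}
If $k>n$, the coadjoint orbits contained in $\J_L(\E)$ correspond bijectively to the $\Autv(P_S)$-orbits of pairs consisting of a momentum $[\alpha]\in\autv(P_S)^*$ and a homotopy class of formal Clebsch maps for it.
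\end{corollary}

\subsection{The stable range}
For larger $k$, the bundle map $F$ carries no information.

\begin{theorem}[Stable existence and uniqueness]\label{thm:stable}
Suppose that $k>n$. The natural map from the $\G$-orbits in $\J_R^{-1}([\alpha])$ to the homotopy classes of admissible maps is surjective if $2k\ge3n-1$, and bijective if $2k\ge3n$.
\end{theorem}
\begin{proof}
Take $r=0$ for surjectivity and $r=1$ for injectivity. In both cases $n+r<2(k-n+1)$. Let $f$ be a family of admissible maps over $S\times[0,1]^r$. If $r=1$, suppose that it is constant near the ends and is covered there by given formal Clebsch maps.

Extend these to a family of jets $(f,F)$, which is possible because jets form an affine bundle. Since $n+r<2k-n+1$, Lemma \ref{lem:lin}(d) lets us make $F$ injective by a perturbation supported away from the ends. By the same lemma, $F$ is totally real for a generic family $I$. Then $(f,R(F,L(F,I)))$ is a family of formal Clebsch maps with the given ends. Now apply Theorem \ref{thm:main}.
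\end{proof}

\section{Yang-Mills phase spaces}\label{sec:YM}

Let $P=T^*\bar P$ with its canonical one-form, where $\bar P\to\bar M$ is a principal $\O$-bundle. Then $k=\dim\bar M$. Let $[P_S,\bar P]$ be the set of homotopy classes of equivariant maps $q:P_S\to\bar P$. Each $f\in\E$ defines such a class by projection to $\bar P$.

\subsection{Clebsch representations and coadjoint orbits}

\begin{theorem}[Full dual pair]\label{thm:YM}
Let $P=T^*\bar P$ and $k>n$.
\begin{itemize}
\item[\rm(i)] The map $\J_R$ is onto if and only if there is an equivariant $q:P_S\to\bar P$ such that $TS\otimes\CC$ embeds in $\bar q^*T\bar M\otimes\CC$ as a complex subbundle.
\item[\rm(ii)] The natural map $\G\backslash\E\to\autv(P_S)^*\times[P_S,\bar P]$ is surjective if $2k\ge3n-1$, and bijective if $2k\ge3n$.
\item[\rm(iii)] If $2k\ge3n$ and $[P_S,\bar P]$ is a single point, then $\J_R$ is onto and has connected level sets. In this case $\mathcal C\mapsto\J_L(\J_R^{-1}(\mathcal C))$ is a bijection from the set of all coadjoint orbits of $\Autv(P_S)$ in $\autv(P_S)^*$ onto the set of coadjoint orbits in $\J_L(\E)$.
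\end{itemize}
\end{theorem}
\begin{proof}
(i) The image of $\J_R$ is open by Theorem \ref{thm:dual}. It is also a cone, since the fiber dilations of $T^*\bar P$ are automorphisms that rescale $\theta$. Hence $\J_R$ is onto exactly when it takes the value $0$.

The set $\JJ^{-1}(0)=\bar P\times_{\bar M}T^*\bar M$ is a principal bundle over $T^*\bar M$, and $\theta$ restricts on it to the pull-back of the Liouville form. A formal Clebsch map for $\alpha=0$ therefore consists of an equivariant map $f$ into $\JJ^{-1}(0)$, an injective isotropic map $TS\to\bar f^*T(T^*\bar M)$, and a lift of the latter. The lifts form a nonempty affine space. As a complex bundle, $T(T^*\bar M)$ is the pull-back of $T\bar M\otimes\CC$. By polar decomposition, both the injective isotropic maps on $TS$ and the injective complex maps on $TS\otimes\CC$ retract onto the unitary ones. So the homotopy classes of formal Clebsch maps for $\alpha=0$ are those of the pairs
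\begin{equation}\label{zero}
\big(\,q:P_S\to\bar P,\quad TS\otimes\CC\hookrightarrow\bar q^*T\bar M\otimes\CC\,\big).
\end{equation}
Theorem \ref{thm:main} now gives (i).

(ii) An admissible map is a map $q$ together with a covector field along $q$ whose vertical part is $\lambda$. For fixed $q$, these fields form a nonempty affine space. Thus the homotopy classes of admissible maps are the elements of $[P_S,\bar P]$, whatever $\lambda$ is, and Theorem \ref{thm:stable} applies.

(iii) By (ii), $\J_R$ identifies $\G\backslash\E$ with $\autv(P_S)^*$, equivariantly for $\Autv(P_S)$. Both sets of coadjoint orbits are therefore identified with $\G\backslash\E/\Autv(P_S)$.
\end{proof}

\begin{remark}[Universal phase spaces]
The set $[P_S,\bar P]$ is a point whenever $\bar P$ is $n$-connected, because equivariant maps are sections of a bundle over $S$ with fiber $\bar P$. If $\O$ is compact, embed it in an orthogonal group and take for $\bar P$ a Stiefel manifold of large dimension. Then (iii) holds, with a single $P$, for all $\O$-bundles over all closed $n$-manifolds.
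\end{remark}

\subsection{Optimality of the bounds}
We now take $P_S=S\times\O$ and $P=T^*\RR^k\times T^*\O$, so that $[P_S,\bar P]=[S,\O]$.

\begin{proposition}[Sharpness]\label{prop:sharp}
The following hold for every Lie group $\O$ and every $n\ge1$.
\begin{itemize}
\item[\rm(a)] If $k\le n$, then $\J_R^{-1}(0)$ is empty. For $S=\mathbb T^n$ and $k=n$, formal Clebsch maps for $\alpha=0$ nevertheless exist.
\item[\rm(b)] There is a closed $n$-manifold $S$ for which $\J_R^{-1}(0)$ is empty whenever $2k<3n-1$.
\item[\rm(c)] If $S=\mathbb T^n$, $k>n$ and $2k<3n$, then $\J_R^{-1}(0)$ contains infinitely many $\G$-orbits in each class of $[S,\O]$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) If $\J_R(f)=0$, then $\bar f$ embeds $S$ in $\JJ^{-1}(0)/\O=T^*\RR^k$, and the Liouville form pulls back to an exact form. For $k<n$ this contradicts the bound on the dimension of an isotropic subspace. For $k=n$ it contradicts the theorem of \citet{Gr85} that $\RR^{2n}$ has no closed exact Lagrangian submanifold. The torus is parallelizable, so pairs \eqref{zero} exist for $k=n$.

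(b) We use the manifolds that give the optimal dimension for totally real immersions in \cite{HJL12}. Write $n=4a+2b+e$ with $b,e\in\{0,1\}$, and let
\[
S=(\CC P^2)^a\times(\RR P^2)^b\times(S^1)^e .
\]
If $\J_R^{-1}(0)$ is nonempty, then by \eqref{zero} the bundle $TS\otimes\CC$ has a complement of rank $k-n$ in the trivial bundle $\CC^k$. Modulo $2$, the total Chern class of this complement is
\[
w(S)^{-2}=(1+y^2)^b\prod_{i=1}^a(1+x_i^2),
\]
where $x_i$ and $y$ generate the mod $2$ cohomology rings of the projective planes. Its component of degree $4a+2b$ is nonzero. Hence $k-n\ge2a+b=\lfloor n/2\rfloor$, that is, $2k\ge3n-1$.

(c) For parallelizable $S$, Theorem \ref{thm:main} and \eqref{zero} identify the orbits in $\J_R^{-1}(0)$ with $[S,\O]\times[S,Y]$, where $Y=U(k)/U(k-n)$. Put $m=2(k-n)+1$, so that $m\le n$. The Stiefel manifold $Y$ is $(m-1)$-connected and $\pi_m(Y)=\mathbb Z$. Compose the projection $\mathbb T^n\to\mathbb T^m$, a map of arbitrary degree to $S^m$, and a generator $S^m\to Y$. The resulting maps are distinguished by their effect on $H^m$.
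\end{proof}

\begin{corollary}[Three-dimensional fluids]
Let $S$ be a closed connected orientable $3$-manifold. Then $\J_R$ is onto if and only if $k\ge4$. Every momentum has exactly one $\G$-orbit of Clebsch representations in each class of $[S,\O]$ if and only if $k\ge5$.
\end{corollary}
\begin{proof}
Use Theorem \ref{thm:YM}(ii) and Proposition \ref{prop:sharp}(a). For $k=4$, note that $S$ is parallelizable. So the orbits in $\J_R^{-1}(0)$ that lie in a given class are indexed by $[S,U(4)/U(1)]\cong H^3(S;\mathbb Z)\cong\mathbb Z$.
\end{proof}

\section{Conclusions}
The momentum maps \eqref{pair} form a dual pair for all bundles, structure groups and dimensions. For $k>n$, the image of the right leg and the components of its level sets are determined by homotopy theory, at every momentum and charge. For $k=n$ this description is false, by Proposition \ref{prop:sharp}(a).

We have not classified the orbits for $k\le n$. That problem contains the Hamiltonian classification of closed exact Lagrangian embeddings in cotangent bundles. The lower bounds on the number of Clebsch pairs concern embeddings, which is the setting of \eqref{pair}. Finally, the correspondences of coadjoint orbits are bijections of sets, and we make no claim about manifold structures on the reduced spaces.

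\appendix
\section{Appendices on deformations of equivariant maps}

\subsection{Proof of Lemma \ref{lem:moser}}\label{app:moser}
Let $N$ be a tubular neighborhood of $\bar f_0(S)$. Parallel transport along its rays, for a principal connection, gives an equivariant map $\varrho:P|_N\to P_S$ with $\varrho\circ f_0=\on{id}$. Choose $\chi\in\F(N)$ with compact support and equal to $1$ near $\bar f_0(S)$. For $f$ near $f_0$, the map $\varrho\circ f$ is an automorphism of $P_S$. The invariant form
\[
\tilde\beta=\chi\cdot\varrho^*\big((\varrho\circ f)^{-1}\big)^*\beta
\]
then satisfies $f^*\tilde\beta=\beta$.

Put $\theta_s=\theta+s\tilde\beta$. For $(f,\beta)$ near $(f_0,0)$, the forms $\omega_s=-\dd\theta_s$ are nondegenerate for all $s\in[0,1]$. Define $Y_s$ by $\ii_{Y_s}\omega_s=\tilde\beta$. This field is invariant and its projection has compact support, so it generates automorphisms $\eta_s$. We have
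\[
\frac{d}{ds}\eta_s^*\theta_s=\eta_s^*\big(\tilde\beta-\ii_{Y_s}\omega_s+\dd(\theta_s(Y_s))\big)=\dd\,\eta_s^*(\theta_s(Y_s)).
\]
Hence $(\eta_1^{-1})^*\theta-\theta-\tilde\beta\in\dd\F(M)$. The map $\Sigma(f,\beta)=\eta_1^{-1}\circ f$ has the required properties. It is smooth because flows depend smoothly on their vector fields.\qed

\subsection{Proof of Lemma \ref{lem:lin}}\label{app:lin}
(a) Fix an invariant metric on $P_S$. Give $f^*TP$ the Hermitian product with real part $\omega(\cdot,I\cdot)$. Write the polar decomposition of the complex extension of $F$ as $QA$, where $Q$ is isometric and $A$ is positive Hermitian. The bundle $L=IQ(TP_S)$ is isotropic, because Hermitian products of real vectors are real. For real $v\ne0$ we have $\omega(Fv,IQv)=\on{Re}\langle Av,v\rangle>0$. So the pairing is nondegenerate.

(b) The form $\tau=-\dd\alpha-F^*\omega$ is horizontal. Define $b:TP_S\to L$ by $\omega(bv,Fw)=\frac12\tau(v,w)$, and put $R(F,L)=F+b$. The map $b$ vanishes on vertical vectors. Since $L$ is isotropic, $(F+b)^*\omega=F^*\omega+\tau=-\dd\alpha$. For the same reason $F+b$ is still in duality with $L$, so it is injective.

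(c) Identify the bundles $f_s^*TP$ with $W=f_0^*TP$ by parallel transport for a symplectic connection on $TP/\O$. Consider the bilinear form $(F_sv,w)\mapsto\omega(\dot F_sv,w)$ on $F_s(V)\times W$. It is symmetric on $F_s(V)\times F_s(V)$, because $F_s^*\omega$ is constant. Extend it to the symmetric form $\gamma_s$ on $W$ that vanishes on pairs of vectors orthogonal to $F_s(V)$, for a fixed metric. Define $A_s$ by $\omega(A_sw,w')=\gamma_s(w,w')$. Then $A_s$ is infinitesimally symplectic and $A_sF_s=\dot F_s$. The solution of $\dot g_s=A_sg_s$ with $g_0=\on{id}$ has the stated properties.

(d) A jet is noninjective exactly when $T\pi(Fv)=0$ for some nonvertical $v$. This condition depends only on the line spanned by $T\pi\,v$ in $T_xS$. As the jet varies, $Fv$ ranges over a translate of $\ker T\JJ$, whose projection to $TM$ has dimension at least $2k$. So the pairs (jet, line) satisfying the condition lie locally in a submanifold of codimension $2k$. The lines have $n-1$ parameters, which gives the first bound.

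For the second bound, put $N=k+d$. The compatible complex structures on $T_yP$ form a manifold of dimension $N(N+1)$. An injective $F$ fails to be totally real exactly when its image contains an $I$-invariant plane $\Pi$, which is necessarily symplectic. The structures preserving a given $\Pi$ split along $\Pi\oplus\Pi^\omega$, so they have $2+N(N-1)$ parameters. The planes in the image of $F$ have $2(n+d-2)$ parameters. The codimension is therefore at least
\[
(2N-2)-2(n+d-2)=2(k-n+1).
\]
Both counts hold smoothly over the base.\qed

\subsection{Proof of Lemma \ref{lem:emb}}\label{app:emb}
The maps $\bar f_t$ form a compact family of immersions. Hence there is $\delta>0$ such that every map sufficiently $C^1$-close to one of them is an immersion and separates points at distance less than $\delta$. The set
\[
\Delta=\{(t,x,x')\mid\on{dist}(x,x')\ge\delta,\ \bar f_t(x)=\bar f_t(x')\}
\]
is compact. If $r=1$, it does not meet $t=0,1$.

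In the unfolding of $f_t$, the points $x$ and $x'$ are distinct. For each point of $\Delta$, we can thus choose finitely many invariant Hamiltonians on the unfolding that vanish near $x'$ and whose vector fields span $\ker T\JJ$ over $x$. We take them smooth in $t$ and compactly supported modulo $\O$, and zero for $t$ near the ends if $r=1$. By compactness, a finite collection $H_1,\dots,H_N$ serves all of $\Delta$. For small $b\in\RR^N$, apply their flows for the times $b_1,\dots,b_N$ and project to $P$. This gives immersions $f_{t,b}$, and $[f_{t,b}^*\theta]=[\alpha]$ by \eqref{flow}.

For small $b$, double points of $\bar f_{t,b}$ can occur only near $\Delta$. There, in a chart of $M$, the difference $\bar f_{t,b}(x)-\bar f_{t,b}(x')$ has rank at least $2k$ as a function of $b$. So the quadruples $(b,t,x,x')$ at which it vanishes lie in finitely many submanifolds of dimension $N+r+2n-2k$. This is less than $N$, since $k>n$ and $r\le1$. Their projections to $\RR^N$ have measure zero. For a small $b$ outside these projections, all $\bar f_{t,b}$ are embeddings, and $s\mapsto f_{t,sb}$ is the required deformation.\qed

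\end{document}
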